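# Data-assisted modeling of extreme events that are absent from the training data

Claude

*Autonomous unpublished manuscript*

## Abstract

Data on extreme events are scarce, and the most severe events may be missing from the record altogether. Wan, Vlachas, Koumoutsakos and Sapsis showed numerically that a Galerkin model with a learned recurrent closure predicts such events better than either ingredient alone. We ask what a hybrid model can be proved to learn from a record that contains no extreme event.

We give the closure a polynomial memory and train it on $n$ noisy samples of the resolved variables, taken on an arbitrarily short interval. The true system is assumed polynomial and dissipative, and the memory large enough to represent it. No observability, identifiability or hyperbolicity is assumed. We prove that the trained model reproduces, exactly and for all time, a typical trajectory of an $O(n^{-1/2})$ perturbation of the true system. Its extreme-event statistics are therefore locally minimax optimal, even against methods that observe the full state. With its weights frozen, it also forecasts from every state of the attractor at rate $n^{-1/2}$. The results apply to the Charney–DeVore model and to spectrally truncated Kolmogorov flow. They are asymptotic in $n$, and no experiments are reported.

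## Introduction

Atmospheric blocking, rogue waves and turbulent bursts occupy a small fraction of any record. A model of them must be accurate where it has seen the least. Hybrid schemes address this by learning only a correction to an imperfect physical model [1, 2]. In [1], the correction is a long short-term memory (LSTM) network, and its advantage is greatest during rare events. The evidence is numerical, and the training data include such events. Learned weather models can fail on extremes that were withheld from training [3].

Subsequent theory starts from accuracy on the states of interest. Finite-time forecast errors have been bounded in terms of the error of the learned closure [4, 5]. For memoryless corrections, the mean error over the invariant measure decays with the duration of the record [6]. Long-time statistics have been controlled given an accurate approximation of the dynamics and further ergodic hypotheses [7, 8]. In particular, Park, Yang and Chandramoorthy [7] assume that the true orbits shadowing the learned ones are nearly typical, which can fail [9]. Extrapolation bounds also exist for regression from directly observed inputs [10]. To our knowledge, no earlier result gives long-time statistics from a short, calm, partially observed record.

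Here we prove such a result. The main obstacle is that many hidden-variable models fit the record equally well. Some have spurious instabilities that emerge later, and a nearby true orbit may have the wrong statistics. We remove both problems by selecting among finitely many subclasses of weights. The typicality of the trained trajectory then becomes a conclusion, and it follows from the randomness of the measurement noise.

Several ingredients are borrowed. Polynomial latent models with trapping regions appear in [11], building on [12]. The use of Hilbert's basis theorem on time derivatives goes back to [13, 14]. Lemma 2 is a form of Ioffe's Sard theorem for stratifiable maps [15]. Model selection is known to restore pointwise parametric rates in finite mixtures [16], and the lower bound is the standard two-point argument [17]. Our contribution is the chain of subclasses, the typicality theorem, and their consequences for unseen extremes.

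## Materials and methods

Let $\dot u=F(u)$ be a polynomial system in $\mathbb R^d$. An affine change of coordinates splits $u$ into resolved variables $\xi\in\mathbb R^m$ and truncated variables $\eta$. The choice of $\xi$ is arbitrary. As in [1], we write

$$\dot\xi=F_\xi(\xi)+\psi,$$

where $F_\xi$ is the known Galerkin model obtained by setting $\eta=0$, and $\psi$ is the complementary dynamics.

### Data-assisted modeling with polynomial memory

We replace the LSTM by a memory $h\in\mathbb R^r$:

$$\dot\xi=F_\xi(\xi)+G_\theta(\xi,h),\qquad \dot h=H_\theta(\xi,h),\qquad G_\theta(\xi,0)=0. \tag{1}$$

Here $G_\theta$ and $H_\theta$ are polynomials of a fixed maximal degree. Write Eq (1) as $\dot v=f_\theta(v)$, with $v=(\xi,h)\in\mathbb R^D$ and $D=m+r$.

The weights $\theta$ consist of the polynomial coefficients, a vector $v_0$ and a symmetric matrix $Q$. The last two define the ellipsoid $B_\theta=\{v_0+Qe:|e|\le1\}$. For a fixed $M$, let $\Theta$ be the set of weights with entries bounded by $M$, with $Q\succeq I/M$, and with

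$$\langle Q^{-1}e,\,f_\theta(v_0+Qe)\rangle\le0\quad\text{whenever }|e|=1.$$

This condition makes $B_\theta$ forward invariant. The sets $\Theta$ and

$$Z=\{z=(\theta,x):\theta\in\Theta,\ x\in B_\theta\}$$

are compact and semialgebraic. We denote by $v_z(t)$ the solution with weights $\theta$ and initial state $x$. Its resolved part $\xi_z(t)$, $t\ge0$, is called its *signal*.

**Standing assumption.** The true signal is $\xi_{z^*}$ for some unknown $z^*=(\theta^*,x^*)\in Z$.

If $F$ has a trapping ellipsoid, this holds with $h=\eta$, provided the degree and $M$ are large enough. The examples below show that $r$ may also be overestimated.

### Data series

Fix any $T>0$. The data are vectors $y_1,\dots,y_n\in\mathbb R^m$ recorded at times $t_i=iT/n$. Put

$$e_i=y_i-\xi_{z^*}(t_i),\qquad \varepsilon=\frac1n\max_{k\le n}\Big|\sum_{i\le k}e_i\Big|.$$

In probabilistic statements, the measurement errors are independent and centered, have densities, and have variance at most $\sigma^2$ in each coordinate. Kolmogorov's maximal inequality then gives

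$$\mathbb P\Big(\varepsilon>\sigma\sqrt{m/(\beta n)}\Big)\le\beta,\qquad 0<\beta<1. \tag{2}$$

### Stage I: training

The construction rests on two lemmas, proved in S1 Appendix. The first says that finitely many derivatives control a signal.

**Lemma 1.** *There are $K\ge1$ and $\Lambda,\tau_0,a,b,n_0>0$, depending only on the model class and $T$, with the following properties. For $z,z'\in Z$, let $g=\xi_z-\xi_{z'}$, $J=(g,\dot g,\dots,g^{(K)})$ and $\Delta=|J(0)|$.*

*(a) $|J(t)|\le e^{\Lambda t}\Delta$ for all $t\ge0$.*

*(b) For $0<\tau\le\tau_0$, $\ \Delta\le C_\tau\max_{0\le k\le K}|g(k\tau)|$.*

*(c) For $n\ge n_0$, $\ \sum_i|g(t_i)|^2\ge an\Delta^2$ and $\big|\sum_i\langle e_i,g(t_i)\rangle\big|\le bn\varepsilon\Delta$.*

Define the polynomial map

$$\Psi(z)=\big(\xi_z(0),\dot\xi_z(0),\dots,\xi_z^{(K)}(0)\big).$$

By (a), two models have the same signal exactly when they have the same value of $\Psi$. Parts (a) and (b) also show that $K+1$ delays give an exact Lipschitz closure for any projection. This supplies a nonlinear class with finite memory, of the kind sought in [18].

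**Lemma 2.** *Let $Z'\subset Z$ be nonempty, compact and semialgebraic. Put $W=\Psi(Z')$, $k=\dim W$ and $E(w)=Z'\cap\Psi^{-1}(w)$. There is an algebraic set $\Sigma$ of dimension less than $k$, empty if $k=0$, such that near each $w_0\in W\setminus\Sigma$:*

*(a) $W$ is an analytic $k$-manifold.*

*(b) For each $z_0\in E(w_0)$ there is an analytic map $\zeta$ from a neighborhood of $w_0$ in $W$ into $Z'$, with $\Psi(\zeta(w))=w$ and $\zeta(w_0)=z_0$.*

*(c) Every point of $E(w)$ is within $C|w-w'|$ of $E(w')$.*

We now build a chain of subclasses, independently of the data. Start with $\Theta_0=\Theta$. Given $\Theta_j\neq\emptyset$, let $Z_j=\{(\theta,x)\in Z:\theta\in\Theta_j\}$ and $W_j=\Psi(Z_j)$. Let $\Sigma_j$ be the set that Lemma 2 provides for $Z_j$, and define

$$\Theta_{j+1}=\{\theta\in\Theta_j:\ \Psi(\theta,x)\in\Sigma_j\ \text{ for all }x\in\mathbb R^D\}. \tag{3}$$

These sets are compact and semialgebraic. Since $W_{j+1}\subset\Sigma_j$, the dimension of $W_j$ drops at each step, and the chain is finite. It is essential that Eq (3) restricts only the weights and leaves the initial state free.

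Training uses the trajectory loss

$$L(z)=\sum_{i=1}^n|y_i-\xi_z(t_i)|^2,\qquad L_j=\min_{Z_j}L.$$

We select the largest $j$ with $L_j\le L_0+\log n$. The trained model $\tilde z=(\tilde\theta,\tilde x)$ is any minimizer of $L$ on that $Z_j$.

### Stage II: prediction

For long-time statistics, we let $\tilde z$ run freely.

For a forecast from a new state, we freeze $\tilde\theta$ and fix $\tau\le\tau_0$. Given set-up measurements $y'_0,\dots,y'_K$ at spacing $\tau$, we choose $\hat x\in B_{\tilde\theta}$ to minimize $\max_k|y'_k-\xi_{\tilde\theta,\hat x}(k\tau)|$. The forecast is $\xi_{\tilde\theta,\hat x}$.

### Unrestricted data-driven closures

Some structure is necessary: unseen extremes cannot be learned over the class of all smooth closures.

Let $\mathcal E\subset\mathbb R^m$ be an open set of extreme states that the true signal avoids on $[0,T]$. Suppose that $\xi_{z^*}(t_1)\in\mathcal E$ and $h(t_1)\ne0$ at some later time. Take a ball about $v_{z^*}(t_1)$ that projects into $\mathcal E$ and misses $\{h=0\}$. Multiply $f_{\theta^*}$ by a smooth nonnegative function that equals one outside this ball and vanishes exactly on a smaller concentric closed ball.

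The new system has the same Galerkin part, the same trapping region and the same training record. Its orbit is a time change of the true one and converges to a point of the smaller ball. So do all nearby orbits. Its long-run fraction of time in $\mathcal E$ is therefore one. If the true fraction is $p$, every estimator errs by at least $(1-p)/2$ on one of the two systems with probability at least $1/2$, for every $n$.

## Results and discussion

### The trained model follows a typical nearby trajectory

Call a Borel set $\mathcal N\subset Z$ *negligible* if $\{x:(\theta,x)\in\mathcal N\}$ has Lebesgue measure zero for every $\theta$.

**Theorem 1.** *For every $\theta^*\in\Theta$ there is a proper algebraic subset of $\mathbb R^D$ such that the following holds for each $x^*\in B_{\theta^*}$ outside it. There is a constant $C$ such that, for every $A>0$, all sufficiently large $n$, and all data with $\varepsilon\le A/\sqrt n$:*

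*(i) Some $z^\circ\in Z$ satisfies $|z^\circ-\tilde z|\le C\varepsilon$ and $\xi_{z^\circ}=\xi_{z^*}$ on $[0,\infty)$.*

*(ii) Some $z'\in Z$ satisfies $|z'-z^*|\le C\varepsilon$ and $\xi_{z'}=\xi_{\tilde z}$ on $[0,\infty)$.*

*(iii) Given any negligible set $\mathcal N$, for Lebesgue-almost all such data the point $z'$ in (ii) can be chosen outside $\mathcal N$.*

The trained weights need not be close to $\theta^*$. Even so, the trained signal is exactly that of a slightly perturbed true system, started from a typical state.

The condition on $x^*$ is mild. A trajectory not contained in the exceptional set meets it only at isolated times, so records taken after a long transient also qualify.

**Proof.** Let $j$ be the largest index with $\theta^*\in\Theta_j$. By Eq (3), $\{x:\Psi(\theta^*,x)\in\Sigma_j\}$ is a proper algebraic set. We exclude this set and $\partial B_{\theta^*}$. Then $w^*=\Psi(z^*)$ lies in $W_j\setminus\Sigma_j$. In particular, it is at a distance $\gamma>0$ from the compact set $W_{j+1}$, if that set is nonempty.

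*Step 1: the class $Z_j$ is selected.* For $z\in Z$, put $\Delta=|\Psi(z)-w^*|$. Expanding the loss and using Lemma 1(c),

$$L(z)-L(z^*)\ \ge\ n\Delta(a\Delta-2b\varepsilon)\ \ge\ -b^2A^2/a. \tag{4}$$

Hence $L_j\le L(z^*)\le L_0+b^2A^2/a\le L_0+\log n$ for large $n$. On $Z_{j+1}$ we have $\Delta\ge\gamma$, so for large $n$

$$L(z)-L_0\ \ge\ L(z)-L(z^*)\ \ge\ n\gamma(a\gamma-2b\varepsilon)\ >\ \log n.$$

Thus $Z_j$ is selected. Since $L(\tilde z)\le L(z^*)$, Eq (4) shows that $\tilde w=\Psi(\tilde z)$ satisfies

$$|\tilde w-w^*|\le 2b\varepsilon/a. \tag{5}$$

*Step 2: proof of (i) and (ii).* Apply Lemma 2 to $Z_j$ at $w^*$. Part (c) and Eq (5) give $z^\circ\in E(w^*)$ within $C\varepsilon$ of $\tilde z$. Part (b) gives a map $\zeta(w)=(\theta(w),x(w))$ on a neighborhood $O$ of $w^*$ in $W_j$, with $\zeta(w^*)=z^*$. Take $z'=\zeta(\tilde w)$. In both cases the signals agree by Lemma 1(a).

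*Step 3: almost every $w$ near $w^*$ has a representative outside $\mathcal N$.* For $\alpha\in\mathbb R^D$, define

$$z(w,\alpha)=(\theta(w),\,x(w)+\alpha),\qquad S_\alpha(w)=\Psi(z(w,\alpha)).$$

The point $x^*$ is interior to $B_{\theta^*}$, and $Z_j$ constrains only the weights. After shrinking $O$, we therefore have $z(w,\alpha)\in Z_j$ for all $w\in O$ and all small $\alpha$. So $S_\alpha$ maps $O$ smoothly into the part of $W_j$ that is a manifold, and $S_0$ is the identity.

By the implicit function theorem, there is a neighborhood $O'\subset O$ of $w^*$ with the following property. For all sufficiently small $\alpha$, each $w\in O'$ equals $S_\alpha(w_\alpha)$ for some $w_\alpha\in O$, and $w_\alpha\to w$ as $\alpha\to0$.

For each fixed $w$, the set of $\alpha$ with $z(w,\alpha)\in\mathcal N$ is null, because $\mathcal N$ is negligible. By Fubini's theorem,

$$N_\alpha=\{w\in O:z(w,\alpha)\in\mathcal N\}$$

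is null in $O$ for almost every small $\alpha$. If $\dim W_j=0$, "null" means empty here. Choose such values $\alpha_l\to0$, and let $N=\bigcup_l S_{\alpha_l}(N_{\alpha_l})$. Smooth maps between manifolds of equal dimension preserve null sets, so $N$ is null.

If $w\in O'\setminus N$, the points $z_l=z(w_{\alpha_l},\alpha_l)$ lie outside $\mathcal N$, satisfy $\Psi(z_l)=w$, and converge to $\zeta(w)$.

*Step 4: the fit avoids $N$.* Define the smooth map

$$\Gamma:O\to\mathbb R^{mn},\qquad \Gamma(w)=\big(\xi_{\zeta(w)}(t_i)\big)_{i\le n}.$$

Lemma 1(c) gives $|\Gamma(w)-\Gamma(w')|^2\ge an|w-w'|^2$, so $\Gamma$ is an immersion. For large $n$, Eq (5) places $\tilde w$ in $O'$. It minimizes $|y-\Gamma(w)|^2$ over $O$, so $y-\Gamma(\tilde w)$ is normal to $\Gamma$ at $\tilde w$.

The normal bundle of $\Gamma$ has dimension $mn$, and its part over $N$ is null. The image of that part under the smooth map $(w,\nu)\mapsto\Gamma(w)+\nu$ is therefore null in $\mathbb R^{mn}$.

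For data outside this image, $\tilde w\notin N$. We also exclude the single data vector with $\varepsilon=0$. Step 3 then supplies $z_l\notin\mathcal N$ with $\Psi(z_l)=\tilde w$ and $|z_l-\zeta(\tilde w)|\le\varepsilon$. Taking $z'=z_l$ and enlarging $C$ proves (iii). ∎

### Statistics of extreme events

Let $P(z)$ be any bounded Borel functional of the signal $\xi_z$. The main example is the long-run frequency of extremes,

$$P(z)=\limsup_{t\to\infty}\frac1t\int_0^t\mathbf 1_{\mathcal E}(\xi_z(s))\,ds.$$

Let $I(\rho)$ be the smallest closed interval that contains $P(z)$ for all $z\in Z$ with $|z-z^*|\le\rho$, apart from a negligible set. Its endpoints are $\inf_\theta\operatorname{ess\,inf}_xP$ and $\sup_\theta\operatorname{ess\,sup}_xP$ over that ball. Its length $\omega(\rho)$ measures the sensitivity of the true system's statistics.

Call $z$ *$\rho$-typical* if $|z-z^*|\le\rho$ and $P(z)\in I(\rho)$. Measurable functions are approximately continuous almost everywhere. Hence, for almost every $x^*$, the point $z^*$ is itself $\rho$-typical for all $\rho>0$.

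**Theorem 2.** *Let $z^*$ be as in Theorem 1. There are constants $0<c\le1\le C$, independent of $P$, such that for each $\beta\in(0,1)$ and all large $n$:*

*(a) If the data are generated by any $(\sigma/\sqrt n)$-typical $z$, then with probability at least $1-\beta$,*

$$|P(\tilde z)-P(z)|\le\omega\big(C\sigma/\sqrt{\beta n}\big).$$

*(b) Suppose the noise is $N(0,\sigma^2I)$. For every estimator, even one given noisy samples of all $D$ coordinates, there is a $(c\sigma/\sqrt n)$-typical $z$ at which the error is at least $\frac13\omega(c\sigma/\sqrt n)$ with probability at least $1/4$.*

**Proof.** Gronwall's inequality gives $|v_{z_1}(t)-v_{z_2}(t)|\le C_1|z_1-z_2|$ on $[0,T]$ for $z_1,z_2\in Z$, with $C_1\ge1$.

(a) The errors $e_i$, measured from $\xi_{z^*}$, differ from the noise by at most $C_1\sigma/\sqrt n$. By Eq (2), with probability at least $1-\beta$,

$$\varepsilon\le(\sqrt m+C_1)\,\sigma/\sqrt{\beta n}.$$

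Let $\rho$ be this bound multiplied by the constant of Theorem 1, which we may take to be at least one. The set $\mathcal N=\{z'':|z''-z^*|\le\rho,\ P(z'')\notin I(\rho)\}$ is negligible, and the data have a density. Theorem 1(iii) gives $P(\tilde z)=P(z')\in I(\rho)$, almost surely on this event. Also $P(z)\in I(\sigma/\sqrt n)\subset I(\rho)$.

(b) Take $c=1/(2C_1)$ and $\rho=c\sigma/\sqrt n$, and assume $\omega(\rho)>0$. Choose $\rho$-typical points $z_1,z_2$ with $|P(z_1)-P(z_2)|>\frac23\omega(\rho)$. The Kullback–Leibler divergence between their full-state data is at most $n(2C_1\rho)^2/(2\sigma^2)=1/2$. By Pinsker's inequality, the total variation distance is at most $1/2$. No estimate is within $\frac13\omega(\rho)$ of both values, so the two failure probabilities sum to at least $1/2$. ∎

The two bounds match up to constants, and one trained model attains the upper bound for each functional $P$. In this sense, observing the truncated modes would not improve the rate.

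Suppose that for each $\theta$ near $\theta^*$, almost every state near $x^*$ has the same long-time average $p(\theta)$. Then $\omega(\rho)$ is at most the oscillation of $p$ over $|\theta-\theta^*|\le\rho$. Continuity of $p$ gives consistency, and Lipschitz continuity gives **error $O(n^{-1/2})$ for the statistics of events that were never observed**. Physical measures and linear response provide this setting for smooth observables on hyperbolic attractors [19, 20].

Part (iii) of Theorem 1 is what makes this possible. In a chaotic system, exceptional orbits arbitrarily close to $x^*$ can have very different averages, so closeness alone would give no convergence.

### Prediction throughout the attractor

Let $X$ be the closure of the true orbit $\{v_{z^*}(t):t\ge0\}$. It contains the orbit's attractor (its limit set), with all the extreme states that lie on it.

**Theorem 3.** *Under the hypotheses of Theorem 1, take any $x\in X$ and set-up data with $|y'_k-\xi_{\theta^*,x}(k\tau)|\le\delta$. The Stage II forecast satisfies*

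$$|\xi_{\tilde\theta,\hat x}(t)-\xi_{\theta^*,x}(t)|\le Ce^{\Lambda t}(\varepsilon+\delta),\qquad t\ge0,$$

*where $C$ is independent of $x$, $n$, $\delta$ and $t$. The same bound holds for the complementary dynamics.*

**Proof.** Let $z^\circ$, with weights $\theta^\circ$, be given by Theorem 1(i). Write $x=\lim_l v_{z^*}(s_l)$. Along a subsequence, $v_{z^\circ}(s_l)$ converges to some $x^\circ\in B_{\theta^\circ}$. The two signals agree for all time, so $\Psi(\theta^\circ,x^\circ)=\Psi(\theta^*,x)$ by continuity.

The ellipsoids depend on $\theta$ in a Lipschitz manner, so some $\bar x\in B_{\tilde\theta}$ is within $C\varepsilon$ of $x^\circ$. Since $\Psi$ is Lipschitz on $Z$, Lemma 1(a) shows that $\bar x$ fits the set-up data within $\delta+C\varepsilon$. The minimizer $\hat x$ does at least as well.

Hence $g=\xi_{\tilde\theta,\hat x}-\xi_{\theta^*,x}$ satisfies $|g(k\tau)|\le2\delta+C\varepsilon$ for $0\le k\le K$. Lemma 1(b) and (a) give the stated bound for $g$ and $\dot g$. Finally, $\psi=\dot\xi-F_\xi(\xi)$, and $F_\xi$ is Lipschitz on bounded sets. ∎

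The bound is the same for regular and extreme states, however rarely the latter are visited.

### Regime transitions in the Charney–DeVore model

The first example of [1] is

$$
\begin{aligned}
\dot u_1&=\gamma_1^*u_3-\kappa(u_1-u_1^*),\\
\dot u_2&=-(\alpha_1u_1-\beta_1)u_3-\kappa u_2-\delta_1u_4u_6,\\
\dot u_3&=(\alpha_1u_1-\beta_1)u_2-\gamma_1u_1-\kappa u_3+\delta_1u_4u_5,\\
\dot u_4&=\gamma_2^*u_6-\kappa(u_4-u_4^*)+\delta_0(u_2u_6-u_3u_5),\\
\dot u_5&=-(\alpha_2u_1-\beta_2)u_6-\kappa u_5-\delta_2u_3u_4,\\
\dot u_6&=(\alpha_2u_1-\beta_2)u_5-\gamma_2u_4-\kappa u_6+\delta_2u_2u_4.
\end{aligned}
$$

With channel parameter $\ell=0.5$, the coefficients given there satisfy

$$(\ell^2+i^2)\gamma_i=i^2\gamma_i^*\quad(i=1,2),\qquad (\ell^2+1)\delta_1=4\delta_0+(\ell^2+4)\delta_2.$$

Consider

$$V=u_1^2+(\ell^2+1)(u_2^2+u_3^2)+4u_4^2+(\ell^2+4)(u_5^2+u_6^2).$$

The first identity cancels the topographic terms in $\dot V$, and the second cancels the triad terms. The terms in $\alpha_i,\beta_i$ cancel in pairs. The Cauchy–Schwarz inequality leaves

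$$\tfrac12\dot V\le-\kappa V+\kappa R\sqrt V,\qquad R^2=(u_1^*)^2+4(u_4^*)^2. \tag{6}$$

Every ellipsoid $\{V\le R_1^2\}$ with $R_1\ge R$ is therefore trapping.

If $r>d-m$, append uncoupled variables obeying $\dot h_i=-\kappa h_i$, and add their squares to $V$. Then Eq (6) persists. The map $\Psi(\theta^*,\cdot)$ does not depend on these variables, so almost every physical initial state remains admissible in Theorem 1.

Theorems 1–3 thus apply to the five-mode projection of [1], with a quadratic closure, any $r\ge1$ and $M$ large enough. A record taken entirely in the zonal regime suffices to learn the blocked regime in the sense of those theorems.

### Intermittent bursts in Kolmogorov flow

The second example is the two-dimensional Navier–Stokes system with forcing $f=(\sin4y,0)$ and viscosity $\nu=1/40$. Consider its mean-zero Galerkin truncation to the wavenumbers $|k_1|,|k_2|\le16$ used in [1]. This is a quadratic system with $d=1088$. The resolved triad $(1,0),(0,4),(1,4)$ has $m=6$.

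In the mean-square norm, the nonlinearity conserves energy, so

$$\tfrac12\tfrac{d}{dt}\|u\|^2=-\nu\|\nabla u\|^2+\langle f,u\rangle\le-\nu\|u\|^2+\|u\|/\sqrt2.$$

This is Eq (6) with $\kappa=\nu$ and $R=1/(\sqrt2\,\nu)$. The theorems apply for $r\ge1082$ and $M$ large enough, and likewise at any other viscosity or finite truncation.

The energy input $\langle f,u\rangle$ is a linear function of the resolved mode $(0,4)$. Its bursts, and their long-run frequency, are therefore covered. We do not need the triad to determine the flow.

## Conclusion

We have shown that a hybrid model can learn extreme events from a calm record of a few modes. The trained signal is a typical signal of a system within $O(n^{-1/2})$ of the truth. Its long-time statistics are locally minimax optimal, and its forecasts have a uniform error bound over the attractor. For polynomial closures, this strengthens the empirical finding of [1] to a guarantee that needs no extreme event in training. No such guarantee is possible over all smooth closures.

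The results have clear limits:

- The memory must be large enough to represent the true signal. We prove no saving in simulation cost, and we do not treat the untruncated Navier–Stokes equations.
- The constants and the required sample size depend on the system and are not estimated. They may be very large, as may the number of delays $K$.
- Training involves global minimization and a semialgebraic construction, for which we give no efficient algorithm.
- Whether $\omega(\rho)\to0$ for the two examples is an open question about those systems. If it fails, Theorem 2(b) shows that no method can estimate their statistics with locally uniform consistency from such records.

## Supporting information

### S1 Appendix. Proofs of the lemmas

**Proof of Lemma 1.** Repeated differentiation of Eq (1) gives $\xi_z^{(k)}(t)=\Psi_k(\theta,v_z(t))$ with polynomial maps $\Psi_k$. The components of $\Psi_k(z)-\Psi_k(z')$, for $k\le K$, generate an increasing chain of polynomial ideals as $K$ grows. By Hilbert's basis theorem, for some $K\ge1$ there are polynomial matrices $A_k$ with

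$$\Psi_{K+1}(z)-\Psi_{K+1}(z')=\sum_{k=0}^KA_k(z,z')\big(\Psi_k(z)-\Psi_k(z')\big).$$

Evaluate this identity along the two trajectories. They remain in the compact set $Z$, so $|\dot J|\le\Lambda|J|$ for a uniform $\Lambda$. Gronwall's inequality gives (a).

For (b), put $\mu=\max_{0\le k\le K}|g(k\tau)|$. By the mean value theorem for finite differences, each component of $g^{(k)}$ is at most $(2/\tau)^k\mu$ in absolute value somewhere in $[0,K\tau]$. Over that interval it varies by at most $K\tau\Lambda e^{\Lambda K\tau}\Delta$. Hence

$$\Delta\le\sqrt{m(K+1)}\,\Big(\max\{1,(2/\tau)^K\}\,\mu+K\tau\Lambda e^{\Lambda K\tau}\Delta\Big).$$

For small $\tau$, the last term can be absorbed on the left.

For (c), apply (b) with $\tau=\min(\tau_0,T/K)$. It gives a point of $[0,T]$ where $|g|\ge c_1\Delta$, with a uniform $c_1>0$. By (a), $|\dot g|\le e^{\Lambda T}\Delta$ on $[0,T]$. So $|g|\ge c_1\Delta/2$ on a subinterval of fixed length. For large $n$, this subinterval contains a fixed fraction of the sample times, which proves the first inequality. Summation by parts gives the second:

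$$\Big|\sum_i\langle e_i,g(t_i)\rangle\Big|\le n\varepsilon\Big(|g(T)|+\int_0^T|\dot g|\Big)\le n\varepsilon(1+T)e^{\Lambda T}\Delta.\qquad∎$$

**Proof of Lemma 2.** We use three facts from [21, §§2.8, 9.6, 9.7].

- A semialgebraic set has a finite Whitney stratification into analytic semialgebraic manifolds. In particular, if points of one stratum converge to $z$ and their tangent spaces converge, the limit contains the tangent space of the stratum through $z$.
- The critical values of an analytic semialgebraic map into a $k$-manifold form a semialgebraic set of dimension less than $k$.
- Taking the Zariski closure preserves dimension.

The case $k=0$ is immediate, so let $k\ge1$. Stratify $W$, and let $\mathcal M$ be the union of its $k$-dimensional strata, which is open in $W$. Next stratify $Z'\cap\Psi^{-1}(\mathcal M)$. Let $\Sigma$ be the Zariski closure of the union of $W\setminus\mathcal M$ and the critical values of $\Psi$ on these strata. Then $\dim\Sigma<k$.

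Let $w_0\in W\setminus\Sigma$. Part (a) holds because $w_0\in\mathcal M$. At each $z_0\in E(w_0)$, the restriction of $\Psi$ to the stratum through $z_0$ is a submersion into $\mathcal M$. This gives (b).

For (c), let $\pi$ be the orthogonal projection onto $T_{w_0}\mathcal M$, and put $\Pi=\pi\circ\Psi$. Choose a compact neighborhood $U\subset\mathcal M$ of $w_0$ on which $\pi$ is bi-Lipschitz. Write $T_z$ for the tangent space of the stratum through $z$. We claim that, after shrinking $U$, there is $c>0$ with

$$\big|\operatorname{proj}_{T_z}D\Pi(z)^{\mathsf T}e\big|\ge c \tag{7}$$

for all $z\in Z'\cap\Psi^{-1}(U)$ and all unit vectors $e\in T_{w_0}\mathcal M$.

Otherwise, compactness gives points $z_l$ in one stratum and unit vectors $e_l$ such that $z_l\to z\in E(w_0)$, $e_l\to e$, the spaces $T_{z_l}$ converge, and the left side of Eq (7) tends to zero. The limit space contains $T_z$. So $D\Pi(z)^{\mathsf T}e$ is orthogonal to $T_z$, contradicting the submersion property.

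Now take $w,w'$ near $w_0$ and $z\in E(w)$. Let $\bar z$ minimize

$$|\Pi(\bar z)-\pi w'|+\tfrac c2|\bar z-z|$$

over the compact set $Z'\cap\Psi^{-1}(U)$. Comparison with $z$ shows that the minimum is at most $|w-w'|$. Therefore $\Psi(\bar z)$ is interior to $U$, relative to $W$, when $w$ and $w'$ are close enough to $w_0$.

Suppose that $\Pi(\bar z)\ne\pi w'$. By Eq (7), we can move $\bar z$ along its stratum at unit speed so that the first term decreases at rate at least $c$. The second term increases at rate at most $c/2$, which contradicts minimality. Hence $\Psi(\bar z)=w'$ and $|\bar z-z|\le2|w-w'|/c$. ∎
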